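\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\HL}{\mathsf{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}

\title{Schur positivity of Jack and Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a partition of $n$. We prove that the Jack polynomial $P^{(\alpha)}_\mu$ is Schur positive for $0<\alpha\le 1/(200\mu_1\log(n+1))$, and that the Macdonald polynomial $P_\mu(x;q,t)$ is Schur positive for $0<q<1$ and $0\le t\le (1-q)q^{\mu_1-1}/5$. For every $\mu$ with $\mu_1\ge2$, the first interval is optimal up to a factor of order $\log n$, and the second up to a factor independent of $\mu$. In these ranges we obtain a numerical form of a conjecture of Haglund for all shapes.
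\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\mu(x;q,t)$ form a basis of the ring of symmetric functions. They become the Schur functions at $q=t$, and the Jack polynomials $P_\mu^{(\alpha)}$ in the limit $q=t^\alpha$, $t\to1$. Their modified versions $\widetilde H_\mu$ are the eigenvectors of the operator $\nabla$, and in the modified setting Schur positivity is well understood. Haiman \cite{Haiman} proved it for $\widetilde H_\mu$. Hikita \cite{Hikita} proved it for the contribution of each Dyck path to the rational shuffle formula. Gorsky and Mazin \cite{GM}, extending \cite{HHLRU}, identified that contribution with an LLT polynomial whose Schur coefficients are parabolic affine Kazhdan--Lusztig polynomials. The shuffle formula is now a theorem of Mellit \cite{Mellit}, and tableau formulas for such coefficients are given in \cite{JJL}.

Much less is known about the Schur expansion of $P_\mu$ itself. Let $J_\mu=\prod_{c\in\mu}(1-q^{a(c)}t^{l(c)+1})P_\mu$ be the integral form, where $a(c)$ and $l(c)$ are the arm and the leg of a box.

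\begin{conjecture}[Haglund, see \cite{Yoo1,Bh}]\label{conj}
For all $\lambda,\mu\vdash n$ and all integers $k\ge1$, the expression
$$
\mathcal J^{k}_{\lambda\mu}(q):=\frac{\langle J_\mu(x;q,q^k),s_\lambda\rangle}{(1-q)^n}
$$
is a polynomial in $q$ with nonnegative integer coefficients.
\end{conjecture}

We call a symmetric function with real coefficients {\em Schur positive} if its Schur coefficients are nonnegative. The conjecture predicts that $P_\mu(x;q,q^k)$ is Schur positive for real $q>0$, and that so is the Jack polynomial $P^{(1/k)}_\mu$. The Jack case was studied in \cite{AHW}.

Between the integer values of $k$ positivity can fail. Indeed, Macdonald's evaluation formula gives
\begin{equation}\label{sign}
\langle P_\mu,s_{1^n}\rangle=\prod_{(i,j)\in\mu}\frac{q^{j-1}-t^i}{1-q^{a}t^{l+1}},\qquad
\langle P^{(\alpha)}_\mu,s_{1^n}\rangle=\prod_{(i,j)\in\mu}\frac{i-(j-1)\alpha}{\alpha a+l+1}.
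\end{equation}
Let $\mu_1\ge2$ and $0<q<1$. If $t$ is slightly larger than $q^{\mu_1-1}$, or $\alpha$ is slightly larger than $1/(\mu_1-1)$, then exactly one factor is negative. On the other hand, for each fixed $\mu$ positivity holds by continuity when $t$ or $\alpha$ is sufficiently small. We show that for every shape it persists almost up to this first obstruction. Below $K_{\lambda\mu}$ and $K_{\lambda\mu}(q)$ denote the Kostka numbers and the Kostka--Foulkes polynomials.

\begin{theorem}\label{thm:jack}
Let $\lambda,\mu\vdash n$. If
$$
0<\alpha\le\frac1{200\,\mu_1\log(n+1)},
$$
then $\langle P^{(\alpha)}_\mu,s_\lambda\rangle\ge 2^{1-\mu_1}K_{\lambda'\mu'}$. In particular, $P_\mu^{(\alpha)}$ is Schur positive.
\end{theorem}

\begin{theorem}\label{thm:mac}
Let $\lambda,\mu\vdash n$ and $0<q<1$. If $0\le t\le\frac15(1-q)q^{\mu_1-1}$, then
$$
\tfrac12K_{\lambda'\mu'}(q)\le\langle P_\mu(x;q,t),s_\lambda\rangle\le\tfrac32K_{\lambda'\mu'}(q).
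$$
In particular, $P_\mu(x;q,t)$ is Schur positive.
\end{theorem}

\begin{corollary}\label{cor}
For all $\lambda,\mu\vdash n$ one has $\mathcal J^k_{\lambda\mu}(q)\ge0$, with strict inequality exactly when $\lambda\le\mu$ in the dominance order, in each of the following cases:
\begin{enumerate}
\item $q=1$ and $k\ge200\mu_1\log(n+1)$;
\item $0<q<1$ and $k\ge\mu_1-1+\log_{1/q}\frac5{1-q}$;
\item $0<q\le1/6$ or $q\ge6$, and $k\ge\mu_1$.
\end{enumerate}
\end{corollary}

We do not prove Conjecture \ref{conj}. Our results concern the values of $\mathcal J^k_{\lambda\mu}$ and not its coefficients, they say nothing about $k<\mu_1$, and the bound in (2) deteriorates as $q\to1$.

The earlier results that we know of restrict the shapes or the value of $k$. Yoo \cite{Yoo1,Yoo2} treated two-column shapes and certain other families, and Bhattacharya \cite{Bh} treated the pairs with $K_{\mu\lambda}=1$ or $K_{\lambda'\mu'}=1$. He \cite{He} obtained positivity at $t=q^2$ for odd prime powers $q$ from a finite symmetric space. A signed formula for all Schur coefficients is given in \cite{HW}, and the specialization $t=q^{-k}$ is studied in \cite{HKOY}.

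The proof of Theorem \ref{thm:jack} starts from a constant term formula involving a Harish-Chandra series \cite{HO}. Formulas of this type are known, see \cite{Langmann,LS}. The new step is to read the formula as a polymer model on the set of columns of $\mu$. Each polymer contributes a functional which is nonnegative on Schur functions, minus a small scalar, and these scalars are controlled by the inductive argument behind the Lov\'asz local lemma \cite{GK,SS}. Theorem \ref{thm:mac} rests, like the main result of \cite{GM}, on affine Kazhdan--Lusztig polynomials. Here they are the Kostka--Foulkes polynomials, and we use their monotonicity.

\section{Definitions and notations}

We follow the conventions of \cite{Mac}. Partitions are compared in the dominance order, $\langle\ ,\ \rangle$ is the Hall scalar product, and $d(\sigma)=\sum_i(i-1)\sigma_i$. Throughout the paper we fix $\mu\vdash n$ and put
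$$
m=\mu_1,\qquad \nu=\mu',\qquad [m]=\{1,\dots,m\}.
$$
Thus $\nu$ has exactly $m$ parts.

\subsection{Macdonald polynomials}

The dual Cauchy identity \cite[VI (5.4)]{Mac} reads
$$
\sum_\kappa P_\kappa(x;q,t)P_{\kappa'}(z;t,q)=\prod_{i,j}(1+x_iz_j)=\sum_\lambda s_\lambda(x)s_{\lambda'}(z).
$$
Comparing the coefficients of $s_\lambda(x)$, we get the following.

\begin{lemma}\label{lem:dual}
The number $\langle P_\mu(x;q,t),s_\lambda\rangle$ is the coefficient of $P_\nu(z;t,q)$ in the expansion of $s_{\lambda'}(z)$ in the basis $P_\kappa(z;t,q)$. Likewise, $\langle P^{(\alpha)}_\mu,s_\lambda\rangle$ is the coefficient of $P^{(1/\alpha)}_\nu(z)$ in $s_{\lambda'}(z)$.
\end{lemma}

These coefficients can be computed in $m$ variables, because the basis elements with at most $m$ parts remain independent and the others vanish. Formula \eqref{sign} is the case $u=1/t$ of \cite[VI (6.17)]{Mac}.

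Let $\HL_\sigma(z)=P_\sigma(z;0,q)$ be the Hall--Littlewood functions, so that $s_\lambda=\sum_\sigma K_{\lambda\sigma}(q)\HL_\sigma$. For $0<q<1$ and $0\le t<1$ the Cauchy identities \cite[III (4.4), VI (4.13)]{Mac} are
\begin{equation}\label{cauchyHL}
\Pi(z,y):=\prod_{i,j}\frac{1-qz_iy_j}{1-z_iy_j}=\sum_\sigma b_\sigma\HL_\sigma(z)\HL_\sigma(y),
\end{equation}
\begin{equation}\label{cauchy}
\prod_{r\ge0}\Pi(t^rz,y)=\sum_\tau b'_\tau P_\tau(z;t,q)P_\tau(y;t,q),
\end{equation}
with positive constants $b_\sigma$ and $b'_\tau$. One has $b_\sigma\HL_\sigma(1,q,q^2,\dots)=q^{d(\sigma)}$, see \cite[III.2, Example 1]{Mac}.

Up to powers of $q$, the structure constants of the basis $\HL_\sigma$ are the Hall polynomials evaluated at $p=1/q$ \cite[III (3.6)]{Mac}. Hall polynomials have nonnegative coefficients in powers of $p-1$ \cite{Maley}. Hence these structure constants are nonnegative for $0<q<1$.

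\subsection{Kostka--Foulkes polynomials}

For $\sigma\vdash n$ take a point with $\sigma_i$ coordinates equal to $i$ for each $i$. Let $I_\sigma\subset\BQ[x_1,\dots,x_n]$ be the ideal generated by the top degree forms of the polynomials vanishing on its $S_n$--orbit, and let $R_\sigma$ be the quotient ring. The ideal $I_\sigma$ contains all homogeneous symmetric polynomials of positive degree. It also contains $x_i^{\ell(\sigma)}$, since each coordinate takes $\ell(\sigma)$ values on the orbit.

We use two results from \cite{GP}. First, the graded Frobenius character of $R_\sigma$ equals $\sum_\lambda p^{d(\sigma)}K_{\lambda\sigma}(1/p)s_\lambda$. Second, $I_\sigma\subset I_\kappa$ whenever $\sigma\le\kappa$. Together they give, for all real $q>0$,
\begin{equation}\label{mono}
0\le q^{-d(\kappa)}K_{\lambda\kappa}(q)\le q^{-d(\sigma)}K_{\lambda\sigma}(q)\qquad\text{if }\sigma\le\kappa.
\end{equation}
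At $q=1$ this is the classical monotonicity of the Kostka numbers.

\subsection{The Sutherland operator}

We write $(\ ,\ )$ and $|\cdot|$ for the standard scalar product and norm on $\mathbb R^m$.

\begin{definition}
Let $S\subset[m]$ have $s$ elements. Denote by $\Gamma_S\subset\BZ^m$ the monoid generated by the vectors $e_i-e_j$ with $i<j$ in $S$. Let $\rho_S$ be the vector with entries $\frac{s-1}2,\frac{s-3}2,\dots,\frac{1-s}2$ on $S$ and zeros elsewhere, and let
$$
\Delta_S=\prod_{i<j\text{ in }S}(1-z_j/z_i).
$$
For $S=[m]$ we omit the subscript.
\end{definition}

All functions of $z_j/z_i$ with $i<j$ are expanded as formal series in the monomials $z^{-\gamma}$, $\gamma\in\Gamma$. The constant term is denoted by $\CT$. Put $\vartheta_i=z_i\,\partial/\partial z_i$, and for real $\alpha$ define
$$
D_\alpha=\sum_i\vartheta_i^2+\alpha\sum_{i<j}\frac{z_i+z_j}{z_i-z_j}(\vartheta_i-\vartheta_j),\qquad
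H_\alpha=\sum_i\vartheta_i^2+2\alpha(1-\alpha)\sum_{i<j}\sum_{r\ge1}r\,(z_j/z_i)^r.
$$
We need two standard facts, see \cite[VI.4, Example 3]{Mac} and \cite{HO,Sutherland}. For $\alpha>0$ the Jack polynomials in $m$ variables satisfy
\begin{equation}\label{eigen}
(D_\alpha+|\alpha\rho|^2)P^{(1/\alpha)}_\kappa=|\kappa+\alpha\rho|^2P^{(1/\alpha)}_\kappa.
\end{equation}
For every real $\alpha$ and every Laurent polynomial $f$ one has
\begin{equation}\label{gauge}
H_\alpha(z^{\alpha\rho}\Delta^\alpha f)=z^{\alpha\rho}\Delta^\alpha\,(D_\alpha+|\alpha\rho|^2)f.
\end{equation}

\section{Main construction}

\subsection{Jack polynomials}

Fix $0<\alpha\le1$ and put $\xi=\nu+\alpha\rho$. The entries of $\xi$ decrease, so
\begin{equation}\label{energy}
E(\gamma):=|\xi+\gamma|^2-|\xi|^2=2(\xi,\gamma)+|\gamma|^2\ge|\gamma|^2\qquad\text{for }\gamma\in\Gamma.
\end{equation}
We attach an indeterminate $a_{ij}$ to each pair $i<j$ in $[m]$.

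\begin{definition}
For $S\subset[m]$ let $\Psi_S=\sum_{\gamma\in\Gamma_S}\psi_\gamma z^{-\gamma}$ be the series determined by $\psi_0=1$ and
\begin{equation}\label{rec}
E(\gamma)\,\psi_\gamma=-2(1-\alpha)\sum_{i<j\text{ in }S}a_{ij}\sum_{r\ge1}r\,\psi_{\gamma-r(e_i-e_j)},
\end{equation}
where $\psi_\gamma=0$ for $\gamma\notin\Gamma_S$. Put
$$
F_S=\Psi_S\prod_{i<j\text{ in }S}(1-z_j/z_i)^{a_{ij}}.
$$
\end{definition}

The recursion is solved by induction on $(\rho,\gamma)$, and each coefficient of $F_S$ is a polynomial in the $a_{ij}$. We write $F_S(\alpha)$ for the result of setting all $a_{ij}$ equal to $\alpha$, and similarly for other series.

\begin{lemma}\label{lem:ct}
One has $\langle P^{(\alpha)}_\mu,s_\lambda\rangle=\CT\left(s_{\lambda'}(z_1,\dots,z_m)\,z^{-\nu}F_{[m]}(\alpha)\right)$.
\end{lemma}

\begin{proof}
Let $\Phi=z^{-\xi}\Psi_{[m]}(\alpha)$. By \eqref{rec} we have $H_\alpha\Phi=|\xi|^2\Phi$. For a symmetric polynomial $f$ put
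$$
\phi(f)=\CT\left(f\,z^{-\nu}F_{[m]}(\alpha)\right)=\CT\left(z^{\alpha\rho}\Delta^\alpha f\cdot\Phi\right).
$$
The constant term of $\vartheta_iA$ vanishes for every series $A$, so $H_\alpha$ is self-adjoint for the constant term pairing. Hence \eqref{gauge} gives $\phi((D_\alpha+|\alpha\rho|^2)f)=|\xi|^2\phi(f)$.

Now take $f=P_\kappa^{(1/\alpha)}$. The functional $\phi$ only involves the coefficients of $z^{\nu+\gamma}$ with $\gamma\in\Gamma$, and every exponent of $f$ lies in $\kappa-\Gamma$. Therefore $\phi(f)=0$ unless $\kappa-\nu\in\Gamma$, and $\phi(f)=1$ if $\kappa=\nu$. If $\kappa-\nu\in\Gamma$ is nonzero, then \eqref{eigen} gives $E(\kappa-\nu)\phi(f)=0$, so $\phi(f)=0$ by \eqref{energy}. Thus $\phi$ extracts the coefficient of $P_\nu^{(1/\alpha)}$, and Lemma \ref{lem:dual} applies.
\end{proof}

A monomial in the $a_{ij}$ with $i,j\in S$ defines a graph on the vertex set $S$, whose edges are the pairs that occur in it. Let $C_S$ be the sum of those terms of $F_S$ whose graph is connected. In particular, $C_{\{i\}}=1$.

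\begin{lemma}\label{lem:cluster}
One has $F_{[m]}=\sum_\pi\prod_{S\in\pi}C_S$, where $\pi$ runs over the set partitions of $[m]$.
\end{lemma}

\begin{proof}
Fix $\pi$, and set $a_{ij}=0$ whenever $i$ and $j$ lie in different blocks. The function $E$ is additive on vectors with disjoint supports. Hence $\prod_{S\in\pi}\Psi_S$ satisfies the recursion \eqref{rec} for $[m]$, and $F_{[m]}$ specializes to $\prod_{S\in\pi}F_S$. The terms of $F_{[m]}$ whose graph has the blocks of $\pi$ as its connected components survive this specialization. Their sum is therefore $\prod_{S\in\pi}C_S$.
\end{proof}

Call $\gamma\in\Gamma_S$ {\em admissible} if all entries of $\nu+\gamma$ are nonnegative. There are finitely many admissible vectors. Let $\overline C_S$ be the sum of the terms of $C_S(\alpha)$ with admissible $\gamma$, and let $w_S$ be the sum of the absolute values of the coefficients of $\overline C_S$. Put $L=\log(n+1)$.

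\begin{lemma}\label{lem:bound}
If $s=|S|\ge2$ and $\alpha\le1/(2sL)$, then $w_S\le(12\,\alpha sL)^{s-1}$.
\end{lemma}

\begin{proof}
Let $b=1/(2sL)$. Since $n\ge s\ge2$, we have $L>1$ and $2b(s-1)\le1$. Write $A\ll B$ if each coefficient of the series $A$ is at most the corresponding coefficient of $B$. Let $F_S^+$ and $\Psi_S^+=\sum\psi_\gamma^+z^{-\gamma}$ be obtained from $F_S$ and $\Psi_S$ by replacing the coefficient of every monomial in $a$ and $z$ with its absolute value, and then setting all $a_{ij}=b$.

We first show that
\begin{equation}\label{major}
F_S^+\ll\Delta_S^{-3b}.
\end{equation}
By \eqref{rec} and \eqref{energy},
$$
|\gamma|^2\psi^+_\gamma\le2b\sum_{i<j\text{ in }S}\ \sum_{r\ge1}r\,\psi^+_{\gamma-r(e_i-e_j)}.
$$
Write $\Delta_S^{-2b}=\sum\delta_\gamma z^{-\gamma}$, so that $\delta_0=1$ and $\delta_\gamma\ge0$. Apply \eqref{gauge} in the variables indexed by $S$, with $f=1$ and with $-2b$ in place of $\alpha$. This gives
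$$
\left(|\gamma|^2+4b(\rho_S,\gamma)\right)\delta_\gamma=4b(1+2b)\sum_{i<j\text{ in }S}\ \sum_{r\ge1}r\,\delta_{\gamma-r(e_i-e_j)}.
$$
The entries of $\gamma$ are integers, so
$$
4b(\rho_S,\gamma)\le2b(s-1)\sum_i|\gamma_i|\le|\gamma|^2.
$$
It follows that $|\gamma|^2\delta_\gamma\ge2b\sum\sum r\,\delta_{\gamma-r(e_i-e_j)}$, and by induction $\Psi_S^+\ll\Delta_S^{-2b}$. Taking absolute values in $(1-x)^a=\exp(-a\sum_rx^r/r)$ yields a series bounded by $(1-x)^{-a}$. This proves \eqref{major}.

A connected graph on $S$ has at least $s-1$ edges, so every term of $C_S$ has degree at least $s-1$ in the $a_{ij}$. Since $\alpha\le b$, we get
$$
w_S\le(\alpha/b)^{s-1}\sum_{\gamma\text{ admissible}}[z^{-\gamma}]\,\Delta_S^{-3b}.
$$
If $\gamma$ is admissible, its negative entries add up to at least $-n$, and all its entries add up to zero. Hence $\sum_i|\gamma_i|\le2n$ and $(\rho_S,\gamma)\le(s-1)n$. Substitute $z^{-\gamma}\mapsto e^{-(\rho_S,\gamma)/n}$. Each $z_j/z_i$ becomes a number not exceeding $e^{-1/n}\le n/(n+1)$, and each admissible monomial becomes a number not less than $e^{1-s}$. So the last sum is at most
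$$
e^{s-1}(n+1)^{3bs(s-1)/2}=e^{7(s-1)/4}.
$$
It remains to note that $2e^{7/4}<12$.
\end{proof}

The next lemma turns these estimates into positivity. It uses nothing about the $\overline C_S$ except that they are supported on $\Gamma_S$ and have norms $w_S$.

\begin{lemma}\label{lem:local}
Suppose that for every $i\in[m]$
\begin{equation}\label{small}
\sum_{S\ni i,\ |S|\ge2}2^{|S|-1}w_S\le\frac12.
\end{equation}
Then every Schur polynomial $f$ in $z_1,\dots,z_m$ satisfies
$$
\CT\Big(f\,z^{-\nu}\sum_\pi\prod_{S\in\pi}\overline C_S\Big)\ge2^{1-m}\CT(f\,z^{-\nu}).
$$
\end{lemma}

\begin{proof}
By a {\em packing} of $U\subset[m]$ we mean a family, possibly empty, of pairwise disjoint subsets of $U$ with at least two elements each. Put
$$
Z(U)=\sum_{\mathcal P}\prod_{S\in\mathcal P}(-w_S),
$$
where $\mathcal P$ runs over the packings of $U$. We claim that $Z(U)\ge\frac12Z(U\setminus i)>0$ for all $i\in U$. Indeed, $Z(\emptyset)=1$ and
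$$
Z(U)=Z(U\setminus i)-\sum_{i\in S\subset U,\ |S|\ge2}w_S\,Z(U\setminus S).
$$
By induction on $|U|$ we have $0<Z(U\setminus S)\le2^{|S|-1}Z(U\setminus i)$, so the claim follows from \eqref{small}. As $Z(\{1\})=1$, we also get $Z([m])\ge2^{1-m}$.

For $|S|\ge2$ let $B_S=\overline C_S+w_S$. Substituting $\overline C_S=B_S-w_S$ and expanding, we obtain
\begin{equation}\label{regroup}
\sum_\pi\prod_{S\in\pi}\overline C_S=\sum_{\mathcal P}Z\Big([m]\setminus\bigcup_{S\in\mathcal P}S\Big)\prod_{S\in\mathcal P}B_S,
\end{equation}
where $\mathcal P$ runs over the packings of $[m]$.

Let $g$ be a Schur polynomial in the variables indexed by $S$, and let $\nu_S$ be the restriction of $\nu$ to $S$, which is again a partition. For admissible $\gamma\in\Gamma_S$, the decreasing rearrangement of $\nu_S+\gamma$ dominates $\nu_S$. By \eqref{mono} at $q=1$,
$$
0\le[z^{\nu_S+\gamma}]\,g\le[z^{\nu_S}]\,g.
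$$
Therefore $|\CT(g\,z^{-\nu_S}\overline C_S)|\le w_S\CT(g\,z^{-\nu_S})$, and so $\CT(g\,z^{-\nu_S}B_S)\ge0$.

Now complete a packing $\mathcal P$ to a set partition of $[m]$ by adding singletons. By the Littlewood--Richardson rule, $f$ is a nonnegative combination of products of Schur polynomials, one in the variables of each block. For such a product the constant term factors over the blocks. Hence
$$
\CT\Big(f\,z^{-\nu}\prod_{S\in\mathcal P}B_S\Big)\ge0.
$$
So every term of \eqref{regroup} contributes nonnegatively, and the empty packing contributes $Z([m])\CT(f\,z^{-\nu})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jack}]
Let $f=s_{\lambda'}(z_1,\dots,z_m)$, so that $\CT(f\,z^{-\nu})=K_{\lambda'\mu'}$. By Lemmas \ref{lem:ct} and \ref{lem:cluster},
$$
\langle P^{(\alpha)}_\mu,s_\lambda\rangle=\CT\Big(f\,z^{-\nu}\sum_\pi\prod_{S\in\pi}C_S(\alpha)\Big).
$$
The exponents of $f$ are nonnegative, and different blocks involve different variables. We may therefore replace each $C_S(\alpha)$ by $\overline C_S$.

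Since $\alpha\le1/(200mL)$, Lemma \ref{lem:bound} applies to every $S$ with at least two elements. Note that
$$
\frac{s^{s-1}}{(s-1)!}=\prod_{j=1}^{s-1}\Big(1+\frac1j\Big)^j\le e^{s-1},\qquad 24e\,\alpha mL<\frac13.
$$
The left hand side of \eqref{small} is thus at most
$$
\sum_{s\ge2}\binom{m-1}{s-1}(24\,\alpha sL)^{s-1}\le\sum_{s\ge2}(24e\,\alpha mL)^{s-1}\le\frac12.
$$
Lemma \ref{lem:local} completes the proof.
\end{proof}

\begin{remark}
The logarithm cannot be removed from Lemma \ref{lem:bound}. For $\mu=(2^r)$, formula \eqref{sign} and Lemma \ref{lem:ct} give $w_{\{1,2\}}\ge1-\prod_{i=1}^r\frac{i-\alpha}{i+\alpha}$, which has order $\alpha\log r$ while the latter is small. We do not know whether it can be removed from Theorem \ref{thm:jack}.
\end{remark}

\subsection{Macdonald polynomials}

Now assume that $0<q<1$ and $0\le t\le\frac15(1-q)q^{m-1}$. We return to infinitely many variables. For $\kappa,\sigma\vdash n$ let $G_{\kappa\sigma}$ be the coefficient of $\HL_\kappa(z)\HL_\sigma(y)$ in \eqref{cauchy}, and write
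$$
G_{\kappa\sigma}=b_\kappa(\delta_{\kappa\sigma}+A_{\kappa\sigma}).
$$

\begin{lemma}\label{lem:gram}
All $A_{\kappa\sigma}$ are nonnegative. If $\sigma$ has at most $m$ parts, then
$$
\sum_\kappa q^{d(\kappa)}A_{\kappa\sigma}\le\tfrac13\,q^{d(\sigma)}.
$$
\end{lemma}

\begin{proof}
Expand each factor on the left of \eqref{cauchy} by \eqref{cauchyHL}. Choosing the term $1$ in all factors with $r\ge1$ gives $b_\kappa\delta_{\kappa\sigma}$. All other choices contribute nonnegatively, since the Hall--Littlewood structure constants are nonnegative. This proves the first claim.

Set $z=(1,q,q^2,\dots)$. Then $\HL_\kappa(z)=q^{d(\kappa)}/b_\kappa$ and $\Pi(t^rz,y)=\prod_j(1-t^ry_j)^{-1}$. Hence
\begin{equation}\label{colsum}
q^{d(\sigma)}+\sum_\kappa q^{d(\kappa)}A_{\kappa\sigma}=\sum_{c_0+c_1+\dots=n}t^{c_1+2c_2+\dots}\ [\HL_\sigma]\,h_{c_0}h_{c_1}\cdots.
\end{equation}
Let $S_c=S_{c_0}\times S_{c_1}\times\cdots$ be the corresponding Young subgroup of $S_n$. By the formula for the character of $R_\sigma$,
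$$
[\HL_\sigma]\,h_{c_0}h_{c_1}\cdots=\sum_\tau K_{\tau c}K_{\tau\sigma}(q)=q^{d(\sigma)}\Hilb\left(R_\sigma^{S_c};1/q\right).
$$

The ring of invariants $R_\sigma^{S_c}$ is generated by the power sums in the separate groups of variables. The total power sums vanish in $R_\sigma$, so the generators from the group of size $c_0$ are redundant. Moreover, $x_i^m=0$ in $R_\sigma$. Therefore $R_\sigma^{S_c}$ is a graded quotient of
$$
\bigotimes_{r\ge1}\left(\BQ[x_1,\dots,x_{c_r}]/(x_1^m,\dots,x_{c_r}^m)\right)^{S_{c_r}},
$$
whose Hilbert series is $\prod_{r\ge1}h_{c_r}(1,p,\dots,p^{m-1})$. It follows that \eqref{colsum} is at most
$$
q^{d(\sigma)}\prod_{r\ge1}\prod_{j=0}^{m-1}(1-t^rq^{-j})^{-1}.
$$
Finally, $t\le1/5$, so
$$
\prod_{r\ge1}\prod_{j=0}^{m-1}(1-t^rq^{-j})\ge1-\sum_{r,j}t^rq^{-j}\ge1-\frac{t}{1-t}\cdot\frac{q^{1-m}}{1-q}\ge\frac34.
$$
Thus \eqref{colsum} is at most $\frac43q^{d(\sigma)}$.
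\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mac}]
Write $P_\tau(z;t,q)=\sum_\sigma M_{\tau\sigma}\HL_\sigma(z)$. The matrix $M$ is unitriangular: $M_{\tau\tau}=1$, and $M_{\tau\sigma}=0$ unless $\sigma\le\tau$. Put $v_\sigma=(M^{-1})_{\sigma\nu}$. Then $v_\nu=1$, and $v_\sigma=0$ unless $\sigma\ge\nu$. By Lemma \ref{lem:dual},
\begin{equation}\label{viaK}
\langle P_\mu(x;q,t),s_\lambda\rangle=\sum_{\sigma\ge\nu}v_\sigma K_{\lambda'\sigma}(q).
\end{equation}

By \eqref{cauchy} we have $G_{\kappa\sigma}=\sum_\tau b'_\tau M_{\tau\kappa}M_{\tau\sigma}$. Hence $\sum_\sigma G_{\kappa\sigma}v_\sigma=b'_\nu M_{\nu\kappa}$, which vanishes for $\kappa>\nu$. In other words,
$$
v_\kappa=-\sum_{\sigma\ge\nu}A_{\kappa\sigma}v_\sigma\qquad\text{for }\kappa>\nu.
$$
Let $X=\sum_{\kappa>\nu}q^{d(\kappa)}|v_\kappa|$. Every $\sigma\ge\nu$ has at most $m$ parts, so Lemma \ref{lem:gram} gives $X\le\frac13(q^{d(\nu)}+X)$, that is, $X\le\frac12q^{d(\nu)}$. Now \eqref{mono} yields
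$$
\Big|\sum_{\sigma>\nu}v_\sigma K_{\lambda'\sigma}(q)\Big|\le X\,q^{-d(\nu)}K_{\lambda'\nu}(q)\le\tfrac12K_{\lambda'\nu}(q).
$$
Together with \eqref{viaK} this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $[r]_q=1+q+\dots+q^{r-1}$. Then
$$
\mathcal J^k_{\lambda\mu}(q)=\langle P_\mu(x;q,q^k),s_\lambda\rangle\prod_{c\in\mu}[a(c)+k(l(c)+1)]_q,
$$
where $P_\mu(x;q,q^k)$ becomes $P_\mu^{(1/k)}$ at $q=1$. The product is positive for $q>0$. The scalar product vanishes unless $\lambda\le\mu$, while $K_{\lambda'\mu'}(q)>0$ for $\lambda\le\mu$ and $q>0$. So (1) and (2) follow from Theorems \ref{thm:jack} and \ref{thm:mac}. For $q\le1/6$ one has $q\le(1-q)/5$, so (3) follows from (2). The case $q\ge6$ reduces to this one because $P_\mu(x;q,t)=P_\mu(x;q^{-1},t^{-1})$.
\end{proof}

\section{Example: $\mu=(2,2,1)$}

Here $m=2$, $n=5$ and $\nu=(3,2)$. Put $x=z_2/z_1$ and index the coefficients by the powers of $x$. We have $E(j(e_1-e_2))=2j(j+1+\alpha)$, and the admissible exponents are $j=0,1,2$. At $a_{12}=\alpha$ the recursion \eqref{rec} gives
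$$
\psi_1=-\frac{\alpha(1-\alpha)}{2+\alpha},\qquad
\psi_2=-\frac{\alpha(1-\alpha)(4+\alpha+\alpha^2)}{2(2+\alpha)(3+\alpha)}.
$$
Multiplying by $(1-x)^\alpha$ and removing the constant term, we find
$$
\overline C_{\{1,2\}}=-\frac{3\alpha}{2+\alpha}\,x-\frac{5\alpha(1-\alpha)}{(2+\alpha)(3+\alpha)}\,x^2.
$$
In two variables every weight of a Schur polynomial has multiplicity one. By Lemma \ref{lem:ct}, the Schur coefficients are therefore the partial sums of the coefficients of $1+\overline C_{\{1,2\}}$:
$$
P^{(\alpha)}_{221}=s_{221}+\frac{2(1-\alpha)}{2+\alpha}\,s_{2111}+\frac{3(1-\alpha)(2-\alpha)}{(2+\alpha)(3+\alpha)}\,s_{11111}.
$$
The last coefficient agrees with \eqref{sign}. For $0<\alpha\le1$ it equals $1-w_{\{1,2\}}$, which is the number $Z(\{1,2\})$ from the proof of Lemma \ref{lem:local}. So in this example the decomposition \eqref{regroup} gives Schur positivity on the whole interval $0<\alpha\le1$, up to the first obstruction $\alpha=1/(\mu_1-1)$.

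\begin{thebibliography}{99}

\bibitem{AHW} P. Alexandersson, J. Haglund, G. Wang. Some conjectures on the Schur expansion of Jack polynomials. arXiv:1810.12763.

\bibitem{Bh} A. Bhattacharya. Haglund's positivity conjecture for multiplicity one pairs. arXiv:2205.11802.

\bibitem{GP} A. Garsia, C. Procesi. On certain graded $S_n$-modules and the $q$-Kostka polynomials. Adv. Math. 94 (1992).

\bibitem{GM} E. Gorsky, M. Mazin. Rational parking functions and LLT polynomials. J. Combin. Theory Ser. A 140 (2016).

\bibitem{GK} C. Gruber, H. Kunz. General properties of polymer systems. Comm. Math. Phys. 22 (1971).

\bibitem{HHLRU} J. Haglund, M. Haiman, N. Loehr, J. Remmel, A. Ulyanov. A combinatorial formula for the character of the diagonal coinvariants. Duke Math. J. 126 (2005).

\bibitem{HKOY} J. Haglund, J. S. Kim, J. Oh, M. Yoo. The $e$-expansion of integral form Macdonald polynomials. arXiv:2610.34772.

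\bibitem{HW} J. Haglund, A. T. Wilson. Macdonald polynomials and chromatic quasisymmetric functions. arXiv:1701.05622.

\bibitem{Haiman} M. Haiman. Hilbert schemes, polygraphs and the Macdonald positivity conjecture. J. Amer. Math. Soc. 14 (2001).

\bibitem{He} J. He. A characteristic map for the symmetric space of symplectic forms over a finite field. Int. Math. Res. Not. (2022).

\bibitem{HO} G. Heckman, E. Opdam. Root systems and hypergeometric functions I. Compositio Math. 64 (1987).

\bibitem{Hikita} T. Hikita. Affine Springer fibers of type $A$ and combinatorics of diagonal coinvariants. Adv. Math. 263 (2014).

\bibitem{JJL} Z. Jiang, N. Jing, N. Liu. Positive tableau formulas for the Schur coefficients of modified Macdonald and vertical-strip LLT polynomials. arXiv:2612.32112.

\bibitem{Langmann} E. Langmann. Singular eigenfunctions of Calogero--Sutherland type systems and how to transform them into regular ones. SIGMA 3 (2007).

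\bibitem{LS} M. Lassalle, M. Schlosser. Inversion of the Pieri formula for Macdonald polynomials. Adv. Math. 202 (2006).

\bibitem{Mac} I. G. Macdonald. Symmetric functions and Hall polynomials. Second edition, Oxford University Press, 1995.

\bibitem{Maley} F. Miller Maley. The Hall polynomial revisited. J. Algebra 184 (1996).

\bibitem{Mellit} A. Mellit. Toric braids and $(m,n)$-parking functions. Duke Math. J. 170 (2021).

\bibitem{SS} A. Scott, A. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. J. Stat. Phys. 118 (2005).

\bibitem{Sutherland} B. Sutherland. Exact results for a quantum many-body problem in one dimension. II. Phys. Rev. A 5 (1972).

\bibitem{Yoo1} M. Yoo. A combinatorial formula for the Schur coefficients of the integral form of the Macdonald polynomials in the two column and certain hook cases. Ann. Comb. 16 (2012).

\bibitem{Yoo2} M. Yoo. Schur coefficients of the integral form Macdonald polynomials. Tokyo J. Math. 38 (2015).

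\end{thebibliography}

\end{document}
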